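# A short proof of the initial trace dichotomy for the p-Laplace heat equation with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nguyen Phuoc and Véron proved a dichotomy for positive solutions of $\partial_tu-\Delta_pu+f(u)=0$, with $p\ge2$ and $f$ subcritical. At each point, either the solution dominates all fundamental solutions centred there, or it has a Radon measure as initial trace nearby. We give a direct proof from the $L^1$ comparison principle, the Poincaré inequality on a ball and one energy estimate. It needs no regularity theory, no compactness and no stability theorem for measure data, and it works for all $p>2N/(N+1)$.

## 1. Introduction

### The theorem

Let $N\ge1$ and $p>2N/(N+1)$, and put

$$q=p+\frac pN,\qquad p'=\frac p{p-1},\qquad A(\xi)=|\xi|^{p-2}\xi .$$

We study

$$\partial_tu-\operatorname{div}A(\nabla u)+f(u)=0\qquad\text{in }Q_T=\mathbb R^N\times(0,T),\tag{1}$$

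where $0<T\le\infty$. The function $f$ is continuous and nondecreasing on $[0,\infty)$, with $f(0)=0$ and

$$\int_1^\infty f(\lambda)\,\lambda^{-q}\,d\lambda<\infty.\tag{2}$$

A *solution* is a nonnegative $u\in C(Q_T)$ with $\nabla u\in L^p_{\rm loc}(Q_T)$ that satisfies (1) in the sense of distributions. This includes the continuous weak solutions of [NV]. Nothing is assumed as $t\to0$ or $|x|\to\infty$.

For $f=0$, the Barenblatt solution of mass $k>0$ is

$$v_k(x,t)=t^{-N\beta}V_k(xt^{-\beta}),\qquad \beta=\frac1{N(p-2)+p}>0 .$$

Here $V_k$ is a Gaussian if $p=2$. Otherwise

$$V_k(\xi)=\Big(C_k-\tfrac{p-2}p\,\beta^{1/(p-1)}|\xi|^{p'}\Big)_+^{(p-1)/(p-2)}$$

with a constant $C_k>0$. So $V_k$ is bounded and integrable, and it has compact support if $p>2$.

The theorem is stated in terms of the fundamental solutions $u_k$ of (1), which satisfy $u_k(\cdot,t)\to k\delta_0$ as $t\to0$. They are constructed in [KV2] for $p>2$, in [BF, MV2] for $p=2$, and in [NV, Theorem 1.1] for the whole range. One solves (1) with datum $v_k(\cdot,\varepsilon)$ at time $\varepsilon$ and takes the decreasing limit as $\varepsilon\downarrow0$. Since $v_k$ is a supersolution, by construction

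$$0\le u_k\le v_k.\tag{3}$$

The $u_k$ increase with $k$. We write $u_\infty=\lim_{k\to\infty}u_k$, with values in $[0,\infty]$.

**Theorem 1.** *Let $u$ be a solution of (1) and let $y\in\mathbb R^N$. Exactly one of the following holds.*

*(i) $u(x,t)\ge u_\infty(x-y,t)$ for all $(x,t)\in Q_T$.*

*(ii) There are an open neighbourhood $U$ of $y$ and a nonnegative Radon measure $\mu_U$ on $U$ such that*

$$\lim_{t\to0}\int_Uu(x,t)\varphi(x)\,dx=\int_U\varphi\,d\mu_U\qquad\text{for all }\varphi\in C_c(U).$$

*In case (i), $\int_Uu(x,t)\,dx\to\infty$ as $t\to0$ for every open neighbourhood $U$ of $y$.*

For $p\ge2$ this is the main theorem of Nguyen Phuoc and Véron [NV, Theorem 1.8]. We follow the numbering of the arXiv version.

### Previous work

Marcus and Véron [MV1] introduced the initial trace for the heat equation with power absorption. Bidaut-Véron, Chasseigne and Véron [BCV] treated the $p$-Laplacian with power absorption. More general $f$ were studied for $p=2$ in [MV2, NV0].

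The only proof of the full dichotomy that I know is the one in [NV]. It has four ingredients.

1. Weighted energy estimates and a Gagliardo–Nirenberg inequality, adapted from [BCV], relate local bounds on the mass, the absorption and the flux (Propositions 4.2 and 4.3).
2. DiBenedetto's local sup estimate [Di] is used to bound the flux by the mass (Lemma 4.7).
3. A stability theorem for measure data (Theorem 1.7) is proved from estimates for entropy solutions, the $L^1$–$L^\infty$ smoothing effect, Hölder regularity and compactness of gradients.
4. At a point of unbounded mass, pieces of $u(\cdot,t_n)$ converging to $k\delta_y$ serve as data for auxiliary problems (Proposition 5.1). Their limit is identified through the uniqueness of $u_k$, which rests on the uniqueness of the Barenblatt solution [KV1].

Later work on related equations [BD, CV] also obtains the lower bound by this scheme of concentration and stability.

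### What is new

We give a proof that uses none of these four ingredients, and we extend the range from $p\ge2$ to $p>2N/(N+1)$. We argue in the opposite direction from [NV], starting from one point where (i) fails.

**Proposition 2.** *Let $u$ and $z$ be solutions of (1), with $z\le v_k$ for some $k>0$. If $u(x_0,t_0)<z(x_0,t_0)$ at some point of $Q_T$, then $u$ satisfies (ii) at $y=0$.*

**Proof of Theorem 1 from Proposition 2.** Translate so that $y=0$. If (i) fails, then $u(x_0,t_0)<u_k(x_0,t_0)$ for some $k$ and some $(x_0,t_0)$. By (3), the proposition applies with $z=u_k$ and gives (ii). If (i) holds, then $\liminf_{t\to0}\int_Uu\,dx\ge k$ for every $k$ and every open $U\ni0$. So these integrals tend to infinity, which excludes (ii). ∎

The idea behind Proposition 2 is that a strict inequality survives small translations of $z$ in space and time. Comparing $u$ with these translates shows that $\{u(\cdot,t)<L\}$ fills a fixed fraction of *every* ball near the origin whose radius is a suitable multiple of $L^{-1/N}$. The Poincaré inequality on these balls then does the job of the Gagliardo–Nirenberg inequality, but needs no bound on the mass. As a result, the energy estimate closes by itself.

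The remaining devices are classical. Applying the Poincaré inequality to truncations goes back to De Giorgi. Deriving weak-type bounds from truncated energies comes from [BG, B+]. Using such a bound with (2) to control the tail of $f(u)$ is also standard; see [NV, Lemma 4.5]. The cutoff argument for $p\le2$ in Lemma 3 is in the spirit of [DH]. The proof of Proposition 2 quotes no result from any of these papers.

## 2. Three elementary tools

**The Poincaré inequality.** If $B$ is a ball of radius $\rho$ and $w\in W^{1,p}(B)$ vanishes on a subset of measure at least $\gamma|B|$, with $\gamma>0$, then

$$\int_B|w|^p\,dx\le C(N,p,\gamma)\,\rho^p\int_B|\nabla w|^p\,dx.\tag{4}$$

This follows from the usual inequality for $w-\bar w$, where $\bar w$ is the mean of $w$, because $\gamma|B|\,|\bar w|^p\le\int_B|w-\bar w|^p\,dx$.

**The chain rule.** Suppose that $\partial_tw=\operatorname{div}F-h$ in a neighbourhood of $\mathbb R^N\times[t_1,t_2]$, where $w$ and $h$ are continuous, $\nabla w\in L^p_{\rm loc}$ and $F\in L^{p'}_{\rm loc}$. Let $g$ be Lipschitz and $C^1$ except at one point, and put $G(\lambda)=\int_0^\lambda g$. For every compactly supported Lipschitz function $\varphi(x)$,

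$$\int G(w)\varphi\,dx\,\Big|_{t_1}^{t_2}
=-\int_{t_1}^{t_2}\!\!\int\Big(g'(w)\,\varphi\,F\cdot\nabla w+g(w)\,F\cdot\nabla\varphi+g(w)\,h\,\varphi\Big)\,dx\,dt.\tag{5}$$

For $g\in C^1$, mollify the equation in $(x,t)$, multiply by $g(w_\varepsilon)\varphi$ and pass to the limit. This is allowed because $w_\varepsilon\to w$ and $h_\varepsilon\to h$ locally uniformly, $\nabla w_\varepsilon\to\nabla w$ in $L^p_{\rm loc}$, and $F_\varepsilon\to F$ in $L^{p'}_{\rm loc}$. If $g$ has a corner, smooth it and use that $\nabla w=0$ a.e. on each level set of $w$.

**Lemma 3 ($L^1$ comparison).** *Let $u$ and $z$ be solutions with $z\le v_k$. Let $a\in\mathbb R^N$ and $s,t,\theta>0$, with $s+\theta<T$ and $t+\theta<T$. Then*

$$\int\big(z(x-a,s+\theta)-u(x,t+\theta)\big)_+dx\le\int\big(z(x-a,s)-u(x,t)\big)_+dx .$$

*Proof.* Put $\tilde z(x,\tau)=z(x-a,s+\tau)$ and $\tilde u(x,\tau)=u(x,t+\tau)$. Apply (5) with

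$$w=\tilde z-\tilde u,\qquad F=A(\nabla\tilde z)-A(\nabla\tilde u),\qquad h=f(\tilde z)-f(\tilde u),\qquad g(\lambda)=\frac{\lambda_+}{\lambda_++\varepsilon},$$

and $\varphi=\chi^p$, where $\chi(x)=\min\{1,(2-|x|/n)_+\}$. By monotonicity, $F\cdot\nabla w\ge0$ and $g(w)h\ge0$. Hence

$$\int G(w)\chi^p\,dx\,\Big|_0^\theta\le\int_0^\theta\!\!\int_{\{w>0\}}\Big(p\,g(w)\chi^{p-1}|\nabla\chi|\,|F|-g'(w)\chi^p\,F\cdot\nabla w\Big)\,dx\,d\tau.\tag{6}$$

If $p>2$, the set $\{w>0\}$ is bounded, because $z\le v_k$. So the right side of (6) is nonpositive for large $n$.

If $p\le2$, then $F\cdot\nabla w\ge c_p|F|^{p'}$. This is the usual strong monotonicity of $A^{-1}(\xi)=|\xi|^{p'-2}\xi$ for $p'\ge2$. By Young's inequality, the integrand in (6) is at most

$$C\,g(w)^pg'(w)^{1-p}|\nabla\chi|^p=C\,\varepsilon^{1-p}w^p(w+\varepsilon)^{p-2}|\nabla\chi|^p\le C\,\varepsilon^{-1}n^{-p}\,\tilde z^{\,p}.$$

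The integral of this bound tends to $0$ as $n\to\infty$, since $\tilde z$ is bounded and integrable on $\mathbb R^N\times(0,\theta)$.

In both cases, let $n\to\infty$ and then $\varepsilon\downarrow0$. Since $0\le G(w)\uparrow w_+\le\tilde z$, the lemma follows. ∎

## 3. Proof of Proposition 2

Constants $C$ may depend on $N,p,f,k,u,z,x_0,t_0$. They never depend on the parameters $a,t,L,\tau,M$ below.

### Step 1. Sublevel sets fill a fixed fraction of every small ball

By continuity, there are $c>0$ and $0<r<\min\{1,T-t_0\}$ such that

$$z(x-a,s+t_0)-u(x,t+t_0)\ge c\qquad\text{whenever }|x-x_0|\le r,\quad |a|\le r,\quad 0<s,t\le r .$$

Put $2\eta=c|B_r|$. Lemma 3 with $\theta=t_0$, together with $z\le v_k$, gives

$$\int\big(v_k(x-a,s)-u(x,t)\big)_+dx\ge2\eta\qquad(|a|\le r,\ 0<s,t\le r).\tag{7}$$

Let $H=\sup V_k$, and choose $R>0$ with $\int_{|\xi|>R}V_k\,d\xi\le\eta$. Given $L\ge L_0:=Hr^{-N\beta}$, choose $s\in(0,r]$ with $Hs^{-N\beta}=L$, and put

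$$\rho=Rs^\beta=R\,(H/L)^{1/N}.$$

The region outside $B_\rho(a)$ contributes at most $\eta$ to (7). Since $v_k(\cdot,s)\le L$, the integrand is at most $L$, and it vanishes where $u\ge L$. Therefore

$$\big|B_\rho(a)\cap\{u(\cdot,t)<L\}\big|\ge\frac\eta L=\gamma\,|B_\rho|\qquad(|a|\le r,\ 0<t\le r,\ L\ge L_0),\tag{8}$$

where $\gamma=\eta/(H|B_R|)$.

### Step 2. The Poincaré inequality on these balls

Fix $t\in(0,r)$ with $u=u(\cdot,t)\in W^{1,p}_{\rm loc}(\mathbb R^N)$; this holds for almost every $t$. By (8), we may apply (4) on $B_\rho(a)$ to $w=\min\{(u-L)_+,L\}$. Since $\rho^p=CL^{-p/N}$, we get

$$L^q\,\big|B_\rho(a)\cap\{u\ge2L\}\big|\le C\int_{B_\rho(a)\cap\{u<2L\}}|\nabla u|^p\,dx\qquad(|a|\le r).\tag{9}$$

Put

$$\zeta(x)=(r-|x|)_+,\qquad m=Nq=p(N+1).$$

Multiply (9) by $(\zeta(a)-\rho)_+^m/|B_\rho|$ and integrate in $a$. For $|x-a|<\rho$ we have

$$(\zeta(x)-2\rho)_+\le(\zeta(a)-\rho)_+\le\zeta(x),$$

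so Fubini's theorem gives

$$L^q\int_{\{u\ge2L\}}(\zeta-2\rho)_+^m\,dx\le C\int_{\{u<2L\}}|\nabla u|^p\zeta^m\,dx .$$

On $B_r$ we have $\zeta^m\le C(\zeta-2\rho)_+^m+C\rho^m$, and $\rho^m=CL^{-q}$ by the choice of $m$. Renaming $2L$ as $L$, we obtain

$$L^q\int_{\{u\ge L\}}\zeta^m\,dx\le C+C\int_{\{u<L\}}|\nabla u|^p\zeta^m\,dx\qquad\text{for }L\ge L_1:=\max\{1,2L_0\}.\tag{10}$$

### Step 3. The energy estimate

Fix $\tau\in(0,r)$. Let $\nu$ be the measure $\zeta^m\,dx\,dt$ on $B_r\times(\tau,r)$, and put

$$X=1+\int_\tau^r\!\!\int_{B_r}\Big(f(u)\,\zeta^m+|\nabla u|^{p-1}|\nabla(\zeta^m)|\Big)\,dx\,dt .$$

This is finite because $\tau>0$. We show that it is bounded independently of $\tau$.

Apply (5) on $[\tau,r]$ with $w=u$, $F=A(\nabla u)$, $h=f(u)$, $\varphi=\zeta^m$ and $g(\lambda)=(L-\lambda)_+$. Here $0\le g(u)\le L$ and $0\le G(u)\le Lu$. The term at time $\tau$ has a favourable sign and can be dropped, so

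$$\int_{\{u<L\}}|\nabla u|^p\,d\nu\le L\int u(x,r)\,\zeta^m\,dx+LX\le CLX.\tag{11}$$

Let $W=\max\{u,|\nabla u|^{p/q}\}$. If $W\ge L$, then either $u\ge L$, or $u<L$ and $|\nabla u|^p\ge L^q$. Integrating (10) in time and using (11), we find

$$\nu\{W\ge L\}\le\nu\{u\ge L\}+L^{-q}\int_{\{u<L\}}|\nabla u|^p\,d\nu\le CXL^{1-q}\qquad(L\ge L_1).\tag{12}$$

Next we bound $X$ in terms of $W$. The inequality $b^{m-1}\le1+b^m$, with $b=\zeta|\nabla u|^{(p-1)/(m-1)}$, gives

$$|\nabla u|^{p-1}|\nabla(\zeta^m)|\le m+m\,W^\sigma\zeta^m,\qquad\text{where }\ \sigma=\frac qp\cdot\frac{(p-1)m}{m-1}=q-1-\frac1{m-1}.$$

Put $\Phi(\lambda)=f(\lambda)+m\lambda^\sigma$. Then $X\le C+\int\Phi(W)\,d\nu$. The function $\Phi$ is nondecreasing, and by (2) and $\sigma<q-1$,

$$\int_1^\infty\Phi(\lambda)\lambda^{-q}\,d\lambda<\infty .$$

Monotonicity also gives $\Phi(2L)L^{1-q}\le C\int_{2L}^{4L}\Phi(\lambda)\lambda^{-q}\,d\lambda$. So for any $M\ge L_1$, (12) yields

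$$\begin{aligned}
X&\le C+C\,\Phi(M)+\sum_{j\ge0}\Phi(2^{j+1}M)\,\nu\{W\ge2^jM\}\\
&\le C+C\,\Phi(M)+CX\int_M^\infty\Phi(\lambda)\lambda^{-q}\,d\lambda .
\end{aligned}$$

Choose $M$, independently of $\tau$, so large that the last term is at most $X/2$. Then $X\le C$. Letting $\tau\downarrow0$, we conclude that

$$f(u),\ |\nabla u|^{p-1}\in L^1\big(U\times(0,r)\big),\qquad U=B_{r/2}.\tag{13}$$

### Step 4. The trace

For $\varphi\in C_c^\infty(U)$, the equation gives

$$\int u(x,\tau)\varphi\,dx=\int u(x,r)\varphi\,dx+\int_\tau^r\!\!\int\big(A(\nabla u)\cdot\nabla\varphi+f(u)\varphi\big)\,dx\,dt .$$

By (13), the right side has a finite limit as $\tau\to0$. Taking $\varphi\ge\mathbf 1_K$ shows that $\int_Ku(x,\tau)\,dx$ stays bounded for each compact $K\subset U$. By uniform approximation, the limit therefore exists for every $\varphi\in C_c(U)$. It is a positive linear functional of $\varphi$, so by the Riesz representation theorem it is given by a nonnegative Radon measure $\mu_U$. This proves Proposition 2, and with it Theorem 1. ∎

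## 4. Consequences

**The initial trace.** Let $\mathcal R$ be the set of points where (ii) holds, and let $\mathcal S=\mathbb R^N\setminus\mathcal R$. The set $\mathcal R$ is open. The measures $\mu_U$ agree on overlaps, so a partition of unity gives a Radon measure $\mu$ on $\mathcal R$ such that $u(\cdot,t)\to\mu$ against $C_c(\mathcal R)$. The pair $(\mathcal S,\mu)$ is the initial trace of [NV]. By Theorem 1, the following are equivalent:

- $y\in\mathcal S$;
- $\limsup_{t\to0}\int_Uu(x,t)\,dx=\infty$ for every open $U\ni y$;
- $\lim_{t\to0}\int_Uu(x,t)\,dx=\infty$ for every open $U\ni y$;
- $u(x,t)\ge u_\infty(x-y,t)$ in $Q_T$.

This contains [NV, Proposition 5.1] and the lower bound in the minimality statement [NV, Theorem 1.2].

**The case of a flat limit.** If $u_\infty$ does not depend on $x$, then (i) does not depend on $y$, so $\mathcal S$ is either empty or all of $\mathbb R^N$. If $u_\infty$ is infinite at some point of $Q_T$, then (i) is impossible, so every solution has a Radon measure on $\mathbb R^N$ as its trace. These two observations give [NV, Theorem 1.9], now for all $p>2N/(N+1)$.
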